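\documentclass{amsart}

\usepackage{amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\true}{\mathrm{true}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Approximating a Behavioural Pseudometric by Doubling the Depth]
{Approximating an Undiscounted Behavioural Pseudometric by Doubling the Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The behavioural pseudometric of Desharnais, Gupta, Jagadeesan and Panangaden
measures how well the formulae of a real-valued modal logic tell two states of a
probabilistic transition system apart.  Van Breugel, Sharma and Worrell proved
that it can be approximated to any accuracy even when the future is not
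discounted.  We give an elementary proof of their theorem.  Formulae of depth at
most $n$ provide a computable lower bound on each distance.  We show that if
passing from depth $n$ to depth $2n$ multiplies none of these bounds by more
than $1+\epsilon$, then all of them are already within $\epsilon$ of the true
distances.  The reason is that a maximum of a linear function over nonexpansive
functions is concave in the underlying distances.  No fixed point theorem,
duality theorem or decision procedure for a first order theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{behavioural pseudometric} replaces the question whether two states of a
system behave the same by the question how much they differ.  For
\emph{probabilistic transition systems}, Desharnais, Gupta, Jagadeesan and
Panangaden \cite{DGJP99,DGJP04} obtained such pseudometrics by giving real
truth values to a variant of the modal logic of Larsen and Skou \cite{LS91}.
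The distance between two states is the supremum, over all formulae, of the gap
between their truth values.

The construction involves a \emph{discount factor} $\delta \in (0,1]$.  When
$\delta < 1$, ignoring the formulae of modal depth greater than $n$ costs at
most $\delta^n$, and so one knows in advance how deep to look
\cite{DGJP99,BW06}.  When $\delta = 1$, the distances $d^n$ obtained from depth
at most $n$ still increase to the pseudometric $d_1$, but they may do so very
slowly.  The difficulty is to know when to stop.

Van Breugel, Sharma and Worrell \cite{BSW08} were the first to show that $d_1$
can be \emph{approximated}.  They characterize $d_1$ as an extremal fixed point,
rewrite the functional by Kantorovich--Rubinstein duality, and run a binary
search on top of a decision procedure for real closed fields.  Chen, van Breugel
and Worrell \cite{CBW12} later computed the distances exactly in polynomial
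time.  They make the fixed point unique by first deciding probabilistic
bisimilarity, and then apply the ellipsoid method to a linear program of
exponential size.  Other approaches improve couplings step by step
\cite{BBLM17,TB16} or are based on games \cite{ZCH26}.  The shortest earlier
route that we know is contained in the work of Chistikov, Murawski and Purser
\cite{CMP18} on a more general distance.  They observe that the fixed point can
be defined in linear real arithmetic.  To derive the theorem of \cite{BSW08} in
that way, one identifies the logical distance with the fixed point, encodes the
latter by a quantified formula, and calls a decision procedure for linear
arithmetic.

In this paper we prove the theorem by showing that the lower bounds $d^n$
certify their own accuracy: for all $n \geq 1$ and $\epsilon \in (0,1)$,
\[
d^{2n} \leq (1+\epsilon)\, d^n
\quad\mbox{implies}\quad
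(1-\epsilon)\, d_1 \leq d^n \leq d_1 .
\]
The premise holds for all large $n$, simply because the sequence converges.  So
it suffices to keep doubling $n$ until it does.  The proof has three steps.  We
first show that $d^{n+1} = \Delta(d^n)$ for an explicit functional $\Delta$.
This step is known, and some form of it is needed by each of the approaches above
to make contact with the logic.  We include a full proof.  Next, we note that
$\Delta$ is order-preserving and concave.  Finally, we obtain the implication by
a one-step induction.  These last two steps take a few lines each, and they
replace all the machinery mentioned above.  The only result we use without proof
is that a linear function on a polytope is maximal at a vertex.

The use of concavity in place of contractivity goes back to Krasnosel'skii
\cite{K64}; see also Du \cite{D90}.  Sound stopping rules for value iteration
have been studied for Markov decision processes \cite{HM18,QK18,HK20}.  Those
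rules maintain or guess an upper bound, or keep track of additional
probabilities.  Ours only compares two terms of the increasing sequence.

The two appendices are not needed for the main theorem.  They show that concavity
also yields a rate of convergence and a short proof of the polynomial time bound
of \cite{CBW12}.

\section{Systems and pseudometrics}

We start with the systems.

\begin{defi}
A \emph{probabilistic transition system} $\langle S, \pi \rangle$ has a finite
nonempty set $S$ of states and transition probabilities
$\pi : S \times S \to [0,1] \cap \mathbb{Q}$ such that
$\sum_{u \in S} \pi(s,u) \leq 1$ for each $s \in S$.  For
$f : S \to \mathbb{R}$, the function $Pf : S \to \mathbb{R}$ is given by
\[
Pf(s) = \sum_{u \in S} \pi(s,u) f(u).
\]
\end{defi}

In \cite{BSW08} each sum $\sum_u \pi(s,u)$ is required to be zero or one.  We
will not need that restriction.  From now on a system $\langle S, \pi \rangle$
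is fixed.  The following one will serve as an illustration throughout.

\begin{exa}
\label{exa:running}
Let $p \in (0,1)$ be rational.  There are three states, and the nonzero
transition probabilities are
\[
\pi(s_1,s_1) = 1-p, \qquad \pi(s_1,s_3) = p, \qquad \pi(s_2,s_2) = 1 .
\]
Thus $s_3$ is stuck, $s_2$ runs forever, and $s_1$ gets stuck eventually, though
only after a long time if $p$ is small.
\end{exa}

The distances we want to compute form a pseudometric, but neither symmetry nor
the triangle inequality plays a role in the argument.  We therefore work with a
larger class of functions.

\begin{defi}
A \emph{distance function} is any function $x : S \times S \to [0,1]$.  We write
$K(x)$ for the set of functions $f : S \to [0,1]$ that are \emph{nonexpansive}
for $x$, that is,
\[
|f(u) - f(v)| \leq x(u,v) \quad \mbox{for all } u, v \in S.
\]
\end{defi}

Distance functions are added, scaled and compared pointwise.  The set $K(x)$ is a
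polytope.  It contains the constant function $\one$, and with $f$ it contains
$\one - f$.  A linear function on $K(x)$ attains its maximum at a vertex.  If $x$
is rational, then the vertices are rational and can be listed, as each is the
unique solution of $|S|$ of the defining linear constraints taken with equality
(see, for example, \cite[Chapter~8]{S86}).

\section{Behavioural pseudometrics}

We recall the logic of \cite{DGJP04}, in the form used in \cite{BSW08}, and its
interpretation without discount.

\begin{defi}
The formulae are generated by
\[
\varphi ::= \true \mid \lozenge\varphi \mid \varphi \wedge \varphi \mid
\neg\varphi \mid \varphi \ominus q
\qquad (q \in [0,1] \cap \mathbb{Q}).
\]
Each formula $\varphi$ denotes a function
$\sem{\varphi} : S \to [0,1] \cap \mathbb{Q}$, where
\begin{gather*}
\sem{\true} = \one, \qquad
\sem{\lozenge\varphi} = P\sem{\varphi}, \qquad
\sem{\varphi \wedge \psi} = \min\{\sem{\varphi}, \sem{\psi}\},\\
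\sem{\neg\varphi} = \one - \sem{\varphi}, \qquad
\sem{\varphi \ominus q} = \max\{\sem{\varphi} - q, 0\}.
\end{gather*}
The \emph{depth} of a formula is the largest number of nested occurrences of
$\lozenge$ in it.
\end{defi}

Two abbreviations will be convenient.  We write $\varphi \vee \psi$ for
$\neg(\neg\varphi \wedge \neg\psi)$, which denotes the pointwise maximum.  For a
rational $q \in [-1,1]$, we write $\varphi \oplus q$ for
$\neg((\neg\varphi) \ominus q)$ if $q \geq 0$ and for $\varphi \ominus (-q)$
otherwise.  It denotes $\sem{\varphi} + q$ truncated to $[0,1]$.  Neither
abbreviation increases the depth.

\begin{defi}
\label{def:distances}
The \emph{behavioural pseudometric} $d_1$ and its approximants $d^0, d^1, \ldots$
are given by
\[
d_1(s,t) = \sup_{\varphi} \bigl(\sem{\varphi}(s) - \sem{\varphi}(t)\bigr),
\qquad
d^n(s,t) = \sup_{\mathrm{depth}(\varphi) \leq n}
\bigl(\sem{\varphi}(s) - \sem{\varphi}(t)\bigr).
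\]
\end{defi}

Because the logic has negation, taking absolute values does not change these
suprema.  Hence $\sem{\varphi} \in K(d^n)$ whenever $\varphi$ has depth at most
$n$.  Formulae of depth zero denote constants and every formula has finite
depth, so
\begin{equation}
\label{eq:chain}
0 = d^0 \leq d^1 \leq d^2 \leq \cdots \qquad \mbox{and} \qquad \sup_n d^n = d_1 .
\end{equation}

\begin{exa}
In Example~\ref{exa:running}, the formula $\lozenge\true$ shows that
$d^n(s_1,s_3) = d^n(s_2,s_3) = 1$ for all $n \geq 1$.
\end{exa}

\section{An iterative characterization and its concavity}

The approximants can be computed with the following functional.  For the systems
and pseudometrics considered in \cite{BSW08}, it coincides with the functional of
the same name used there.

\begin{defi}
For a distance function $x$, the distance function $\Delta(x)$ is given by
\[
\Delta(x)(s,t) = \max_{f \in K(x)} |Pf(s) - Pf(t)| .
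\]
\end{defi}

The absolute value can be removed.  Let $L_{st}(f)$ be $Pf(s) - Pf(t)$ if
$P\one(s) \geq P\one(t)$, and $Pf(t) - Pf(s)$ otherwise.  Then $L_{st}$ is linear
and $L_{st}(\one) \geq 0$, so that $-L_{st}(f) \leq L_{st}(\one - f)$.  Since
$K(x)$ is closed under $f \mapsto \one - f$,
\begin{equation}
\label{eq:linear}
\Delta(x)(s,t) = \max_{f \in K(x)} L_{st}(f).
\end{equation}
In particular, if $x$ is rational, then this maximum is attained at a rational
$f$, and $\Delta(x)$ is rational and can be computed from $x$.

Versions of the next proposition can be found in \cite{BW05,WSPK18,RB23}.  The
disjunction of conjunctions in its proof is the one familiar from the lattice
version of the Stone--Weierstrass theorem.

\begin{prop}
\label{prop:iterate}
For all $n$, $d^{n+1} = \Delta(d^n)$.
\end{prop}

\begin{proof}
Along with the equation we prove, by induction on $n$, that the suprema defining
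$d^n$ are attained.  This is clear for $n = 0$.  Assume it for $n$.  Then $d^n$ is
rational, and for all $s, t \in S$ we can pick $\psi_{st}$ of depth at most $n$
with $\sem{\psi_{st}}(s) - \sem{\psi_{st}}(t) = d^n(s,t)$.

We claim that every rational $f \in K(d^n)$ is denoted by a formula of depth at
most $n$.  Put $\chi_{st} = \psi_{st} \oplus (f(s) - \sem{\psi_{st}}(s))$.  Then
\[
\sem{\chi_{st}}(s) = f(s)
\qquad\mbox{and}\qquad
\sem{\chi_{st}}(t) = \max\{f(s) - d^n(s,t), 0\} \leq f(t).
\]
Evaluate $\bigvee_{s \in S} \bigwedge_{t \in S} \chi_{st}$ at a state $u$.  The
disjunct with $s = u$ has value $f(u)$.  Every disjunct has value at most $f(u)$,
because of its conjunct with $t = u$.  So this formula denotes $f$, as claimed.

Now fix $s$ and $t$, and let $m = \Delta(d^n)(s,t)$.
\begin{itemize}
\item
The maximum defining $m$ is attained at a rational $f \in K(d^n)$.  By the claim,
$f = \sem{\psi}$ for some $\psi$ of depth at most $n$.  Hence one of
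$\lozenge\psi$ and $\neg\lozenge\psi$ is a formula $\varphi$ of depth at most
$n+1$ with $\sem{\varphi}(s) - \sem{\varphi}(t) = m$.
\item
Every $\varphi$ of depth at most $n+1$ satisfies
$|\sem{\varphi}(s) - \sem{\varphi}(t)| \leq m$.  This is trivial for $\true$.  It
holds for $\lozenge\psi$ because $\sem{\psi} \in K(d^n)$.  It is preserved by
$\wedge$, $\neg$ and $\ominus q$, since these operations change by at most $m$
when their arguments do.
\end{itemize}
Therefore $d^{n+1}(s,t) = m$, and the supremum is attained.
\end{proof}

\begin{exa}
\label{exa:iterates}
In Example~\ref{exa:running},
\[
Pf(s_1) - Pf(s_2) = (1-p)(f(s_1) - f(s_2)) + p\,(f(s_3) - f(s_2)).
\]
Thus $d^1(s_1,s_2) = 0$.  For $n \geq 1$ the maximum over $K(d^n)$ is attained at
$f(s_1) = d^n(s_1,s_2)$, $f(s_2) = 0$, $f(s_3) = 1$.  This gives
$d^n(s_1,s_2) = 1 - (1-p)^{n-1}$ for $n \geq 1$, and so $d_1(s_1,s_2) = 1$.
\end{exa}

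The following proposition says at once that $\Delta$ is order-preserving (take
$\theta = 1$) and that it is concave.

\begin{prop}
\label{prop:concave}
Let $x$, $y$, $z$ be distance functions and let $\theta \in [0,1]$.  If
$\theta x + (1-\theta) y \leq z$, then
$\theta \Delta(x) + (1-\theta) \Delta(y) \leq \Delta(z)$.
\end{prop}

\begin{proof}
Fix $s$ and $t$.  Let $f \in K(x)$ and $g \in K(y)$ attain the maxima in
\eqref{eq:linear}.  Then $\theta f + (1-\theta) g$ belongs to $K(z)$, and
$L_{st}$ maps it to $\theta \Delta(x)(s,t) + (1-\theta) \Delta(y)(s,t)$.
\end{proof}

\section{The algorithm}
\label{sec:algorithm}

By Propositions~\ref{prop:iterate} and~\ref{prop:concave}, an inequality
$\theta d^i + (1-\theta) d^j \leq d^k$ remains true when the same natural number
is added to $i$, $j$ and $k$.  This gives us the stopping rule.

\begin{prop}
\label{prop:doubling}
Let $n \geq 1$ and $\epsilon \in (0,1)$.  If $d^{2n} \leq (1+\epsilon) d^n$, then
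$(1-\epsilon) d_1 \leq d^n$.
\end{prop}

\begin{proof}
By \eqref{eq:chain}, it is enough to show that $(1-\epsilon) d^{kn} \leq d^n$ for
all $k$.  This is trivial for $k = 0$.  If it holds for $k$, then, as $d^0 = 0$,
\[
(1-\epsilon)\, d^{kn} + \epsilon\, d^0 \leq d^n .
\]
Adding $n$ to the three superscripts, we get
\[
(1-\epsilon)\, d^{(k+1)n} + \epsilon\, d^n \leq d^{2n} \leq (1+\epsilon)\, d^n .
\]
Subtracting $\epsilon d^n$ yields the inequality for $k+1$.
\end{proof}

The algorithm takes the system and a rational accuracy $\epsilon \in (0,1)$.  It
obtains the approximants by applying $\Delta$ repeatedly to the zero function, in
exact rational arithmetic.

\begin{quote}
\begin{tabbing}
\quad\=\quad\=\kill
\texttt{approximate}($\epsilon$):\\
\> $n := 1$\\
\> \texttt{while} $d^{2n}(s,t) > (1+\epsilon)\, d^n(s,t)$ for some $s, t \in S$\\
\>\> $n := 2n$\\
\> \texttt{return} $d^n$
\end{tabbing}
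\end{quote}

We arrive at the theorem of \cite{BSW08}, with a bound on the relative error as
well as on the absolute error.

\begin{thm}
\label{thm:main}
For every probabilistic transition system and every rational
$\epsilon \in (0,1)$, the algorithm halts and returns a rational distance
function $x$ with $(1-\epsilon) d_1 \leq x \leq d_1$.  In particular, for all
states $s$ and $t$, the distance $d_1(s,t)$ lies in the interval
$[\,x(s,t), \min\{1, x(s,t) + \epsilon\}\,]$.
\end{thm}

\begin{proof}
For each pair of states, $d_1(s,t) \leq (1+\epsilon) d^n(s,t)$ for all large $n$.
This is trivial if $d_1(s,t) = 0$, and follows from \eqref{eq:chain} otherwise.
There are finitely many pairs, so $d^{2n} \leq d_1 \leq (1+\epsilon) d^n$ for all
large $n$, and the loop ends.  When it does, $(1-\epsilon) d_1 \leq d^n \leq d_1$
by Proposition~\ref{prop:doubling} and \eqref{eq:chain}.  Hence
$d_1 - d^n \leq \epsilon d_1 \leq \epsilon$.
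\end{proof}

\begin{exa}
In Example~\ref{exa:running} with $p = \frac12$ and $\epsilon = \frac{1}{100}$,
the algorithm stops at $n = 8$ and reports $\frac{127}{128}$ for the pair
$(s_1,s_2)$.

Comparing $d^n$ with $d^{n+1}$, rather than with $d^{2n}$, would be unsound.
Indeed, for $n \geq 2$, Example~\ref{exa:iterates} gives
$d^n(s_1,s_2) = p \sum_{i=0}^{n-2} (1-p)^i$.  So $d^{n+1} \leq (1+\epsilon) d^n$
as soon as $n - 1 \geq 1/\epsilon$, whatever the value of $p$.  Yet
$d^n(s_1,s_2) \leq (n-1)p$, which is far below $d_1(s_1,s_2) = 1$ if $p$ is small.
\end{exa}

\section{Conclusion}

Bounding the depth of formulae, which is how Desharnais et al.\ approximated the
discounted distances, also works without discount.  The depth can no longer be
read off from $\delta$ and $\epsilon$, but concavity lets us recognize a
sufficient depth when we reach it.  The theorem itself is due to van Breugel,
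Sharma and Worrell, and Proposition~\ref{prop:iterate} is known.  To the best of
our knowledge, the stopping rule of Proposition~\ref{prop:doubling} and the
resulting proof are new.  A rational discount factor $\delta$ is covered as well,
since it amounts to replacing $\pi$ with $\delta\pi$.

The iteration is simple, but it need not be fast.  In Example~\ref{exa:running}
it takes on the order of $1/p$ steps, which can be exponential in the size of the
input.  Appendix~\ref{app:exact} shows how to avoid this.

Like the theorem proved in \cite{BSW08}, ours concerns systems without action
labels.  With one transition matrix for each action, a variant mentioned in
\cite{BSW08}, the functional becomes a maximum of concave functionals.  It need
not be concave, and we do not claim the stopping rule in that setting.  It would
be interesting to find an equally simple rule there.

\appendix

\section{Rate of convergence}
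\label{app:rate}

Let $\supp(x)$ be the set of pairs on which the distance function $x$ is
positive.  Put $D_n = \supp(d^n)$, $D = \supp(d_1)$ and $M = |S|^2$.  For
$E \subseteq S \times S$, let $\one_E$ be the indicator function of $E$.  The
first proposition is the counterpart of partition refinement for probabilistic
bisimilarity.

\begin{prop}
\label{prop:support}
$D_{n+1} = \supp(\Delta(\one_{D_n}))$ for all $n$, and $D_M = D$.
\end{prop}

\begin{proof}
If $\supp(x) \subseteq \supp(z)$, then $\theta x \leq z$ for some
$\theta \in (0,1]$.  Proposition~\ref{prop:concave} with $y = 0$ gives
$\theta\Delta(x) \leq \Delta(z)$, and so
$\supp(\Delta(x)) \subseteq \supp(\Delta(z))$.  Hence the support of $\Delta(x)$
depends only on that of $x$, which proves the first assertion.  The increasing
chain $D_0 \subseteq D_1 \subseteq \cdots$ is therefore constant from its first
repetition on.  It consists of subsets of a set with $M$ elements, and its union
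is $D$ by \eqref{eq:chain}.  Thus $D_M = D$.
\end{proof}

Let $c$ be the least positive value of $d^M$, or $c = 1$ if there is none.  Call
a distance function $x$ \emph{admissible} if $x \leq \Delta(x)$ and
$\supp(x) \subseteq D$.  The next argument is the standard one for concave
operators \cite{K64,D90}.

\begin{prop}
\label{prop:admissible}
The pseudometric $d_1$ is admissible, and every admissible $x$ satisfies
$(1 - (1-c)^k)\, x \leq d^{kM}$ for all $k$.  Consequently, $d_1$ is the largest
admissible distance function, and $d_1 - d^{kM} \leq (1-c)^k$.
\end{prop}

\begin{proof}
Since $\Delta$ is order-preserving, $d^{n+1} = \Delta(d^n) \leq \Delta(d_1)$ for
all $n$.  So $d_1$ is admissible by \eqref{eq:chain}.

Let $x$ be admissible.  Then $x \leq \Delta^M(x)$, and $cx \leq d^M$ by
Proposition~\ref{prop:support}.  Put $\theta_k = 1 - (1-c)^k$.  Clearly
$\theta_0 x \leq d^0$.  If $\theta_k x \leq d^{kM}$, that is,
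$\theta_k x + (1-\theta_k) d^0 \leq d^{kM}$, then $M$ applications of
Proposition~\ref{prop:concave} give
\[
d^{(k+1)M}
\geq \theta_k \Delta^M(x) + (1-\theta_k)\, d^M
\geq (\theta_k + (1-\theta_k) c)\, x
= \theta_{k+1} x .
\]
Letting $k$ tend to infinity shows that $x \leq d_1$.  Taking $x = d_1$ gives the
rate.
\end{proof}

\section{Exact distances in polynomial time}
\label{app:exact}

Here we use one more result, Khachiyan's theorem: if a linear program with
rational data is feasible and bounded, then a rational optimal solution can be
found in time polynomial in its binary size \cite[Chapter~13]{S86}.  The
following theorem is due to Chen, van Breugel and Worrell \cite{CBW12}.  A linear
program of polynomial size similar to the one below was derived by Bacci et al.\
\cite{BBLM17}, by means of duality.

\begin{thm}
The pseudometric $d_1$ is rational and can be computed in polynomial time.
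\end{thm}

\begin{proof}
By Proposition~\ref{prop:support} and \eqref{eq:linear}, the set $D$ can be
computed from $D_0 = \emptyset$ by solving $M^2$ linear programs of polynomial
size.  Introduce variables $x(s,t)$ and $f_{st}(u)$ in $[0,1]$, for
$s, t, u \in S$.  Maximize $\sum_{s,t} x(s,t)$ subject to
\begin{align*}
-x(u,v) \leq f_{st}(u) - f_{st}(v) &\leq x(u,v) && \mbox{for all } s,t,u,v \in S,\\
x(s,t) &\leq L_{st}(f_{st}) && \mbox{for all } s,t \in S,\\
x(s,t) &= 0 && \mbox{for all } (s,t) \notin D.
\end{align*}
This is a linear program of polynomial size.  By \eqref{eq:linear}, a distance
function $x$ extends to a feasible solution exactly when it is admissible.  By
Proposition~\ref{prop:admissible}, the program is feasible and every optimal
solution has $x = d_1$.
\end{proof}

\end{document}
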